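\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\spn}{sp}

\begin{document}
\title[Rainbow sets in two matroids, by contraction]{Rainbow sets in the intersection of two matroids: a proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ and $\N$ be matroids with a common ground set. Aharoni, Kotlar and Ziv proved that, given $n$ disjoint members of $\M\cap\N$ with $n$ elements each, one can form a member of $\M\cap\N$ with at least $n-\sqrt n$ elements by taking at most one element from each of them. We give a short, self-contained proof that uses no alternating paths. It is an induction, each step of which makes one contraction and exchanges at most one pair of elements.
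\end{abstract}

\maketitle

\section{Introduction}

A set $R$ is a \emph{partial rainbow set} for a family $(F_1,\ldots,F_m)$ if its elements can be assigned distinct indices so that the element with index $i$ lies in $F_i$. We then say that this element \emph{represents} $F_i$. For disjoint sets $F_i$, this just means that $R$ lies in their union and meets each of them at most once. The following conjecture is due to Aharoni and Berger \cite{AB}.

\begin{conjecture}\label{conj}
In a bipartite graph, every family of $n$ matchings with $n$ edges each has a partial rainbow set that is a matching with $n-1$ edges.
\end{conjecture}

When the matchings decompose $K_{n,n}$, this is the Brualdi--Stein conjecture on partial transversals of Latin squares, which Montgomery \cite{Mont} proved for large $n$. For arbitrary matchings, the arguments of Woolbright \cite{Wool} and of Brouwer, de Vries and Wieringa \cite{BVW} give $n-\sqrt n$ in place of $n-1$.

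The matchings of a bipartite graph are the common independent sets of two partition matroids, and Aharoni and Berger proposed that Conjecture~\ref{conj} extends to any two matroids (see \cite{AKZ}). Aharoni, Kotlar and Ziv showed that the bound $n-\sqrt n$ does extend.

\begin{theorem}[\cite{AKZ}]\label{main}
Let $\M$ and $\N$ be matroids with a common ground set, and let $F_1,\ldots,F_n\in\M\cap\N$ have $n$ elements each. Then $(F_1,\ldots,F_n)$ has a partial rainbow set $R\in\M\cap\N$ with $|R|\ge n-\sqrt n$.
\end{theorem}

The statement in \cite{AKZ} assumes that the $F_i$ are disjoint, which we shall not need. The proof there builds two sequences of layers and runs an alternating path through them. Most of the work goes into showing that all the exchanges along this path can be made simultaneously in both matroids. This takes a lemma based on strong circuit elimination, two extremal choices at each step of the path, and five claims.

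The purpose of this note is to give a simpler proof. We construct only one layer, contract it in $\M$, delete it in $\N$, and apply induction. When the layer is put back, at most one of its elements has to be replaced, so simultaneous exchanges never arise. Only the basic properties of span and contraction are used. In particular, we need neither the matroid intersection theorem nor the augmenting path lemma behind it.

Several of the ideas have earlier sources. The count, in which each unrepresented set accounts for $n-|R|$ further elements of $R$, is that of \cite{Wool,BVW,AKZ}. The closest precedent for the induction is \cite[Theorem~2.1]{AKZ2}, where Aharoni, Kotlar and Ziv find multicolored paths in a network by contracting a first layer of vertices into the source. Their result gives the bipartite case of Lemma~\ref{aug} below. What makes the induction work for matroids is the requirement that the new set span the old one in $\N$. This is a familiar property of augmentations in the matroid intersection algorithm \cite{Lawler}, and here it becomes part of the induction hypothesis.

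\section{Matroid preliminaries}

We write $X+x$ and $X-x$ for the result of adding $x$ to $X$ and of removing it. A matroid $\M$ on a finite set $E$ is identified with its family of independent sets. The \emph{span} (or closure) of $X\subseteq E$ is denoted by $\spn_\M(X)$, and we say that $X$ \emph{spans} $Y$ if $Y\subseteq\spn_\M(X)$. This relation is transitive, and every set spans its subsets. For $I\in\M$, we have $x\notin\spn_\M(I)$ exactly when $x\notin I$ and $I+x\in\M$. Each element of a \emph{circuit} (a minimal dependent set) is spanned by the others. The following facts are standard; see \cite[Chapters 1 and 3]{Oxley}.

\begin{fact}\label{count}
If $X$ spans a set $I\in\M$, then $|X|\ge|I|$. In case of equality, $X\in\M$ and $\spn_\M(X)=\spn_\M(I)$.
\end{fact}

\begin{fact}\label{exchange}
If $s\in S$ and $a\in\spn_\M(S)\setminus\spn_\M(S-s)$, then $s\in\spn_\M(S-s+a)$.
\end{fact}

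For $S\in\M$, the \emph{contraction} and the \emph{deletion} of $S$ are the matroids
\[
\M/S=\{I\subseteq E\setminus S: I\cup S\in\M\},\qquad
\M\setminus S=\{I\subseteq E\setminus S: I\in\M\}.
\]
Augmenting $S$ by elements of another independent set gives the last fact.

\begin{fact}\label{contract}
If $S,F\in\M$, then some $F'\subseteq F$ with $|F'|\ge|F|-|S|$ belongs to $\M/S$.
\end{fact}

\section{Proof of Theorem \ref{main}}

Take a largest partial rainbow set $R\in\M\cap\N$, and put $\delta=n-|R|$. Then $\delta$ of the sets $F_i$ are unrepresented, and each of them has $|R|+\delta$ elements. The following lemma says when such sets can be used to enlarge $R$.

\begin{lem}\label{aug}
Let $\M$ and $\N$ be matroids with a common ground set, and let $R,F_1,\ldots,F_k\in\M\cap\N$. Suppose that $|F_i|\ge|R|+d$ for all $i$, where $kd>|R|$. Then there is a set $J\in\M\cap\N$ of size $|R|+1$ such that
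\begin{enumerate}[\upshape(i)]
\item $J\setminus R$ is a partial rainbow set for $(F_1,\ldots,F_k)$, and
\item $J$ spans $R$ in $\N$.
\end{enumerate}
\end{lem}

The theorem follows at once. If $\delta^2>|R|$, apply the lemma to $R$ and the unrepresented sets, with $k=d=\delta$. The elements of $J\cap R$ keep their indices, and by (i) those of $J\setminus R$ receive distinct unused ones. So $J$ is a larger partial rainbow set in $\M\cap\N$, a contradiction. Hence $\delta^2\le|R|\le n$, and $|R|=n-\delta\ge n-\sqrt n$.

\begin{proof}[Proof of Lemma~\ref{aug}]
We use induction on $k$, for all pairs of matroids at once. The case $k=0$ is vacuous, since $kd>|R|$. For $k\ge1$, let
\[
A=F_k\setminus\spn_\N(R).
\]
By Fact~\ref{count}, at most $|R|$ elements of $F_k$ lie in $\spn_\N(R)$, so $|A|\ge d$. If some $a\in A$ lies outside $\spn_\M(R)$, take $J=R+a$. Otherwise, let $S$ be a minimal subset of $R$ that spans $A$ in $\M$. By Fact~\ref{count}, $|S|\ge|A|\ge d$.

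\smallskip
\emph{Removing $S$.} The set $R'=R\setminus S$ is independent in both $\M/S$ and $\N\setminus S$. By Fact~\ref{contract}, each $F_i$ with $i<k$ has a subset $F_i'$ that is independent in both of these matroids and satisfies $|F_i'|\ge|F_i|-|S|\ge|R'|+d$. Moreover,
\[
(k-1)d>|R|-d\ge|R'|.
\]
Let $J'$ be the set given by the induction hypothesis for $R',F_1',\ldots,F_{k-1}'$ in $\M/S$ and $\N\setminus S$.

\smallskip
\emph{Restoring $S$.} Put $K=J'\cup S$. Then $K\in\M$ and $|K|=|R|+1$. The set $K\setminus R=J'\setminus R'$ is a partial rainbow set for $(F_1,\ldots,F_{k-1})$, and $K$ spans $R=R'\cup S$ in $\N$. So if $K\in\N$, take $J=K$.

Otherwise $K$ contains a circuit of $\N$. Since $J'\in\N$, this circuit has an element $s\in S$. In $\N$, the set $K-s$ spans $K$, and hence $R$. As $|K-s|=|R|$, Fact~\ref{count} gives
\begin{equation}\label{same}
K-s\in\N\qquad\text{and}\qquad\spn_\N(K-s)=\spn_\N(R).
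\end{equation}
By the minimality of $S$, some $a\in A$ lies outside $\spn_\M(S-s)$. Take
\[
J=K-s+a.
\]
Since $a\notin\spn_\N(R)$, it follows from \eqref{same} that $J\in\N$, that $|J|=|R|+1$, and that (ii) holds. Letting $a$ represent $F_k$ gives (i). Finally, Fact~\ref{exchange} gives $s\in\spn_\M(S-s+a)\subseteq\spn_\M(J)$. Thus $J$ spans $K$ in $\M$, and since $K\in\M$ and $|J|=|K|$, Fact~\ref{count} shows that $J\in\M$.
\end{proof}

\section{Larger families and matroidal Latin squares}

Lemma~\ref{aug} does not require the number of sets to equal their size. It therefore also gives the matroid form of a theorem that Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS} proved for bipartite matchings.

\begin{cor}\label{larger}
Let $0\le q<n$ be integers. Every family of $\lfloor\frac{q+2}{q+1}n\rfloor-(q+1)$ members of $\M\cap\N$ with $n$ elements each has a partial rainbow set in $\M\cap\N$ with $n-q$ elements.
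\end{cor}

\begin{proof}
Suppose that a largest partial rainbow set $R\in\M\cap\N$ has at most $n-q-1$ elements. Then at least $k=\lfloor n/(q+1)\rfloor$ sets are unrepresented, and each has at least $|R|+d$ elements, where $d=q+1$. Since $kd\ge n-q>|R|$, Lemma~\ref{aug} yields a larger partial rainbow set in $\M\cap\N$, a contradiction.
\end{proof}

The case $q=0$, with $2n-1$ sets, is Kotlar and Ziv's extension \cite{KZ15} of Drisko's theorem \cite{Drisko}. Berger and McGinnis \cite{BM} strengthened that case in a different direction, allowing some of the sets to be smaller, by a topological argument that also uses induction and contraction.

We close with the application given in \cite{AKZ}, which covers the matroidal Latin squares of \cite{KZ12}.

\begin{cor}[\cite{AKZ}]
If each row of an $n\times n$ array is a basis of a given matroid of rank $n$, then there are at least $n-\sqrt n$ cells, in distinct rows and columns, whose entries are distinct and form an independent set.
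\end{cor}

\begin{proof}
Let a set of cells belong to $\M$ if its entries are distinct and independent, and to $\N$ if it meets each column at most once. Both are matroids, and Theorem~\ref{main} applies to the rows.
\end{proof}

\end{document}
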